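\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[A short proof of the geodesic restriction bound]{A short proof of the $L^{2}$-restriction bound for closed geodesics on the modular surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abou Ali proved that a normalized Hecke--Maass cusp form with spectral parameter $t$ has $L^{2}$-norm $O(t^{\theta+\varepsilon})$ on the closed geodesics of a fixed fundamental discriminant, where $\theta$ is an exponent towards the Ramanujan conjecture. We derive this directly from the Fourier expansion at the cusp, by Parseval's identity and integration by parts. The proof applies to every compact geodesic segment. Combined with the eighth moment bound for Hecke eigenvalues, it also lowers the unconditional exponent from $7/64$ to $1/16$.
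\end{abstract}

\maketitle

\section{Introduction}

\noindent The geodesic restriction problem asks how large $\|f|_{\ell}\|_{2}$ can be, where $\ell$ is a fixed geodesic segment and $f$ is an $L^{2}$-normalized Laplace eigenfunction with large spectral parameter $t$. On a compact surface this norm is $O(t^{1/4})$; see Reznikov \cite{Reznikov} and Burq, G\'erard and Tzvetkov \cite{BGT}. For Hecke--Maass forms on compact congruence surfaces, Marshall \cite{Marshall} obtained the exponent $3/14+\varepsilon$ by amplification. On the modular surface, Bourgain's inequality \cite{Bourgain} and Ki's $L^{4}$-bound \cite{Ki} lead to $1/8+\varepsilon$. The expected bound $t^{\varepsilon}$ was established by Ghosh, Reznikov and Sarnak \cite{GRS} for geodesics joining two cusps.

\medskip
\noindent Throughout, $f$ is a Hecke--Maass cusp form for $\SL_{2}(\mathbb{Z})$ with $\|f\|_{2}=1$, Hecke eigenvalues $\lambda_{f}(n)$ and Laplace eigenvalue $1/4+t^{2}$, where $t\geq 2$. We let $\theta\geq 0$ be any number such that $\lambda_{f}(n)\ll_{\varepsilon}n^{\theta+\varepsilon}$ uniformly in $f$. By Kim and Sarnak \cite[Appendix 2]{Kim}, one may take $\theta=7/64$. Our aim is a short proof of the following result.

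\begin{theoremA}[Abou Ali \cite{AbouAli}]
Let $D>0$ be a fundamental discriminant, and write $\mathcal{C}_{D}$ for the union of the closed geodesics of $\SL_{2}(\mathbb{Z})\backslash\mathbb{H}$ attached to $D$. Then
\[
\|f|_{\mathcal{C}_{D}}\|_{2}\ll_{D,\varepsilon}t^{\theta+\varepsilon}.
\]
\end{theoremA}

\noindent The proof in \cite{AbouAli} carries out a proposal of Sarnak \cite{Sarnak}. Waldspurger's formula turns the squared norm into a first moment of Rankin--Selberg $L$-functions. That moment is then estimated using the approximate functional equation, class group orthogonality, Poisson summation and a lattice point count in $\mathbb{Q}(\sqrt{D})$. We need neither the period formula nor the quadratic field. Theorem A follows at once from the next inequality, whose only nontrivial arithmetic input is the Hoffstein--Lockhart bound, which \cite{AbouAli} also uses.

\begin{theoremB}
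Let $\ell\subseteq\mathbb{H}$ be a compact arc of a semicircle of radius $R$ centered on the real axis. There is a constant $C=C(\ell)\geq 1$ such that
\[
\|f|_{\ell}\|_{2}^{2}\ll_{\ell,\varepsilon}t^{\varepsilon}\sum_{1\leq n\leq Ct}|\lambda_{f}(n)|^{2}\Big(\frac{1}{n}+\frac{1}{\sqrt{t}+|t-2\pi Rn|}\Big).
\]
\end{theoremB}

\noindent The second weight is spread over at least about $\sqrt{t}$ integers, so one can also insert average bounds for $\lambda_{f}(n)$. This improves on what Theorem A gives with $\theta=7/64$.

\begin{corollary*}
Every compact geodesic segment $\ell\subseteq\mathbb{H}$ satisfies $\|f|_{\ell}\|_{2}\ll_{\ell,\varepsilon}t^{\min(\theta,1/16)+\varepsilon}$. In particular, $\|f|_{\mathcal{C}_{D}}\|_{2}\ll_{D,\varepsilon}t^{1/16+\varepsilon}$ unconditionally.
\end{corollary*}

\subsection*{Sketch of proof}
We write each term of the Fourier expansion of $f$ as a Poisson integral over the real line, and rescale so that $\ell$ lies on the unit semicircle. By duality, we must then bound the Fourier transform of a single explicit function $F(v)$ at the frequencies $2\pi Rn$. This function is small in mean square, except near the endpoints $\pm1$ of the semicircle and near the cusp $\infty$. Near $\pm1$ it oscillates like $e^{\mp itv}$, and near $\infty$ it oscillates slowly. So we use Parseval's identity away from these three points, and integrate by parts once close to them. The endpoints produce the second weight in Theorem B, and the cusp produces the first.

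\medskip
\noindent The ingredients are classical. The Fourier expansion was applied to restrictions to horocycles and vertical geodesics in \cite{GRS}, and for Eisenstein series in \cite{Young}. The Poisson integral is Helgason's boundary representation \cite{Helgason}, and the corresponding model of the principal series underlies \cite{Reznikov}. Lemma \ref{oscillatory} is a weak form of H\"ormander's $L^{2}$ estimate \cite{Hormander}. Balancing a function against its derivative to control its Fourier coefficients is the idea of Carlson's inequality \cite{Carlson}. Splitting by distance to the endpoints is an elementary counterpart of the angular decompositions in \cite{BlairSogge}.

\section{Background material and setup}

\noindent We fix $R>0$ and $0<c<1$, and allow all implied constants to depend on them and on $\varepsilon$. We put
\[
s\coloneqq\tfrac12+it,\qquad \xi_{n}\coloneqq 2\pi Rn\quad(n\in\mathbb{Z}).
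\]

\subsection{Fourier expansion}
We have
\begin{equation}\label{eq:fourier}
f(x+iy)=\sum_{n\neq0}\rho(n)\sqrt{y}\,K_{it}(2\pi|n|y)e^{2\pi inx},\qquad |\rho(n)|=|\rho(1)\lambda_{f}(|n|)|.
\end{equation}
Trivially $\lambda_{f}(n)\ll n$, and Hoffstein and Lockhart \cite{HL} proved that
\begin{equation}\label{eq:HL}
|\rho(1)|^{2}\ll t^{\varepsilon}\cosh(\pi t).
\end{equation}

\subsection{The Bessel function}
The formula $K_{\nu}(u)=\int_{0}^{\infty}e^{-u\cosh r}\cosh(\nu r)\,dr$ shows that
\begin{equation}\label{eq:decay}
|K_{it}(u)|\leq K_{1/2}(u)=\sqrt{\pi/(2u)}\,e^{-u}\qquad(u>0).
\end{equation}
For real $\xi\neq0$, Basset's integral \cite[(10.32.11)]{NIST} can be written as
\begin{equation}\label{eq:basset}
\sqrt{y}\,K_{it}(|\xi|y)e^{i\xi x}=\frac{\Gamma(s)}{2\sqrt{\pi}}\Big(\frac{2}{|\xi|}\Big)^{it}\int_{-\infty}^{\infty}\Big(\frac{y}{(v-x)^{2}+y^{2}}\Big)^{s}e^{i\xi v}\,dv.
\end{equation}
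The integral is improper. Integration by parts shows that, for fixed $t$ and $\xi$, it converges at each end locally uniformly in $x+iy\in\mathbb{H}$. We also recall that $|\Gamma(s)|^{2}=\pi/\cosh(\pi t)$.

\subsection{Two mean square estimates}

\begin{lemma}\label{parseval}
Let $V\geq1$ and $m(v)\coloneqq V+v^{2}/V$. For $h\in L^{2}(\mathbb{R},m(v)\,dv)$ we have, uniformly in $V$,
\[
\sum_{n\in\mathbb{Z}}\Big|\int_{\mathbb{R}}h(v)e^{i\xi_{n}v}\,dv\Big|^{2}\ll\int_{\mathbb{R}}m(v)|h(v)|^{2}\,dv.
\]
\end{lemma}

\begin{proof}
By Parseval's identity, the left side equals $R^{-1}\int_{0}^{1/R}|\sum_{k\in\mathbb{Z}}h(v+k/R)|^{2}\,dv$. Now apply Cauchy--Schwarz to the sum over $k$, using $\sum_{k}m(v+k/R)^{-1}\leq V^{-1}+R\int_{\mathbb{R}}m^{-1}\leq1+\pi R$.
\end{proof}

\begin{lemma}\label{oscillatory}
Let $g\in L^{2}([-c,c])$ have norm $1$. For $|w|\leq1$ define
\[
G(w)\coloneqq\int_{-c}^{c}g(x)(1-xw)^{-s}\,dx,\qquad M(w)\coloneqq|G(w)|+t^{-1}|G'(w)|.
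\]
Then $M(w)\ll1$ and $\int_{0}^{1}M(w)^{2}\,dw\ll t^{-1}\log t$.
\end{lemma}

\begin{proof}
Both $G$ and $G'/s$ have the form $P(w)=\int_{-c}^{c}h(x)(1-xw)^{-\sigma-it}\,dx$ with $\|h\|_{2}\leq1$ and $\sigma\in\{1/2,3/2\}$. Since $1-xw\asymp1$, we have $P\ll1$. Opening the square gives
\[
\int_{0}^{1}|P(w)|^{2}\,dw=\iint h(x)\overline{h(u)}\,k(x,u)\,dx\,du,\qquad k(x,u)\coloneqq\int_{0}^{1}p(w)^{-\sigma}e^{it\phi(w)}\,dw,
\]
where $p(w)=(1-xw)(1-uw)$ and $\phi(w)=\log\frac{1-uw}{1-xw}$. As $\phi'=(x-u)/p$, integration by parts gives
\[
k(x,u)=\frac{1}{it(x-u)}\int_{0}^{1}p^{1-\sigma}\,(e^{it\phi})'\,dw\ll\frac{1}{t|x-u|}.
\]
Also $k(x,u)\ll1$. Hence the integral of $|k|$ in either variable is $O(t^{-1}\log t)$, and we conclude using $2|h(x)h(u)|\leq|h(x)|^{2}+|h(u)|^{2}$.
\end{proof}

\section{Proof of Theorems A and B}

\subsection{Restriction norm formula}
Let $\ell$ be as in Theorem B. After enlarging it, we may assume that it is parametrized by
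\[
z(x)=x_{0}+R(x+iy),\qquad y=\sqrt{1-x^{2}},\qquad|x|\leq c.
\]
The hyperbolic length element is $dx/(1-x^{2})\asymp dx$. By \eqref{eq:HL} and \eqref{eq:decay}, the $n$-th term of \eqref{eq:fourier} at $z(x)$ is $O(|n|\exp(2t-|\xi_{n}|\sqrt{1-c^{2}}))$. Thus, for a large enough $C=C(\ell)$, the terms outside
\[
\mathcal{N}\coloneqq\{n\in\mathbb{Z}\mid 0<|n|\leq Ct\}
\]
contribute $O(1)$. Applying \eqref{eq:basset} with $\xi=\xi_{n}$ to the other terms, we obtain
\[
f(z(x))=y^{s}\sum_{n\in\mathcal{N}}b_{n}\int_{-\infty}^{\infty}(1-2xv+v^{2})^{-s}e^{i\xi_{n}v}\,dv+O(1).
\]
Here $b_{n}$ does not depend on $x$, and $|b_{n}|=\frac12\sqrt{R/\cosh(\pi t)}\,|\rho(n)|\ll t^{\varepsilon}|\lambda_{f}(|n|)|$. By duality, there is a function $g\in L^{2}([-c,c])$ of norm $1$ such that
\[
\|f|_{\ell}\|_{2}\ll1+\Big|\sum_{n\in\mathcal{N}}b_{n}\int_{-\infty}^{\infty}F(v)e^{i\xi_{n}v}\,dv\Big|,\qquad F(v)\coloneqq\int_{-c}^{c}g(x)(1-2xv+v^{2})^{-s}\,dx.
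\]
Replacing $g(x)$ by $g(-x)$ and $b_{n}$ by $b_{-n}$ interchanges the contributions of $v<0$ and $v>0$. We may therefore assume that the latter is the larger in absolute value. With $I_{1}\coloneqq[0,2]$ and $I_{0}\coloneqq[2,\infty)$, we arrive at
\begin{equation}\label{eq:dual}
\|f|_{\ell}\|_{2}\ll1+t^{\varepsilon}\sum_{j=0}^{1}\sum_{n\in\mathcal{N}}|\lambda_{f}(|n|)J_{j}(n)|,\qquad J_{j}(n)\coloneqq\int_{I_{j}}F(v)e^{i\xi_{n}v}\,dv.
\end{equation}

\subsection{Estimation of \texorpdfstring{$F$}{F}}
Put $w=w(v)\coloneqq2v/(1+v^{2})$, so that $w'=2(1-v^{2})/(1+v^{2})^{2}$. In the notation of Lemma \ref{oscillatory}, for $j\in\{0,1\}$ we have
\begin{equation}\label{eq:FG}
F=(1+v^{2})^{-s}G(w),\qquad F'+jsF=(1+v^{2})^{-s}\big(s(j-w)G(w)+w'G'(w)\big).
\end{equation}
In particular, $F(v)\ll(1+|v|)^{-1}$. Let $E(v)\coloneqq M(w(v))^{2}|w'(v)|$. Since $w$ maps each of $(0,1)$ and $(1,\infty)$ bijectively onto $(0,1)$, Lemma \ref{oscillatory} gives
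\begin{equation}\label{eq:E}
\int_{0}^{\infty}E(v)\,dv\ll\frac{\log t}{t}.
\end{equation}
On $I_{1}$ we have $|w'|\asymp|1-v|$ and $1-w=(1-v)^{2}/(1+v^{2})\leq|1-v|$. On $I_{0}$ we have $|w'|\asymp v^{-2}$ and $w\leq2/v$. Hence \eqref{eq:FG} implies
\begin{align}
|1-v|\,|F|^{2}&\ll E, & |F'+sF|^{2}&\ll t^{2}|1-v|\,E &&\text{on }I_{1},\label{eq:I1}\\
|F|^{2}&\ll E, & |F'|^{2}&\ll t^{2}v^{-2}E &&\text{on }I_{0}.\label{eq:I0}
\end{align}

\subsection{Integration by parts}
Define $d_{j}(n)\coloneqq|js-i\xi_{n}|$. There is a constant $\kappa=\kappa(\ell)\geq1$ such that $\kappa^{-1}\leq d_{j}(n)\leq\kappa t$ for $j\in\{0,1\}$ and all $n\in\mathcal{N}$.

\begin{proposition}\label{tail}
For $j\in\{0,1\}$ and $\kappa^{-1}\leq H\leq\kappa t$, we have
\[
\sum_{H\leq d_{j}(n)<2H}|J_{j}(n)|^{2}\ll\frac{\log t}{H}.
\]
\end{proposition}

\begin{proof}
Let $\delta\coloneqq H/t\leq\kappa$. We choose an interval $\mathcal{B}\subseteq I_{j}$ and the parameter $V$ of Lemma \ref{parseval} as follows, and put $\mathcal{A}\coloneqq I_{j}\setminus\mathcal{B}$.
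\begin{itemize}
\item If $j=1$, take $V=1$ and $\mathcal{B}=I_{1}\cap[1-\delta,1+\delta]$. Then $m\ll1$ on $I_{1}$.
\item If $j=0$, take $V=2+\delta^{-1}$ and $\mathcal{B}=[V,\infty)$. Then $m\ll\delta^{-1}$ on $\mathcal{A}$ and $m\ll\delta v^{2}$ on $\mathcal{B}$.
\end{itemize}
By \eqref{eq:I1} and \eqref{eq:I0} respectively, in both cases we have
\begin{equation}\label{eq:AB}
m|F|^{2}\ll\delta^{-1}E\ \text{ on }\mathcal{A},\qquad m|F'+jsF|^{2}\ll t^{2}\delta E\ \text{ on }\mathcal{B}.
\end{equation}
Since $F$ is bounded and vanishes at infinity, integration by parts on $\mathcal{B}$ gives
\[
J_{j}(n)=\int_{\mathcal{A}}Fe^{i\xi_{n}v}\,dv+\frac{1}{js-i\xi_{n}}\Big(\int_{\mathcal{B}}(F'+jsF)e^{i\xi_{n}v}\,dv+O(1)\Big).
\]
We square and sum over the $O(H)$ integers $n$ with $H\leq d_{j}(n)<2H$. Lemma \ref{parseval}, together with \eqref{eq:AB} and \eqref{eq:E}, shows that the sum is
\[
\ll\Big(\frac{1}{\delta}+\frac{t^{2}\delta}{H^{2}}\Big)\frac{\log t}{t}+\frac{H}{H^{2}}\ll\frac{\log t}{H}.\qedhere
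\]
\end{proof}

\subsection{Dyadic summation}

\begin{proof}[Proof of Theorem B]
Applying Proposition \ref{tail} to $O(\log t)$ dyadic values of $H$, we get
\[
\sum_{n\in\mathcal{N}}d_{j}(n)|J_{j}(n)|^{2}\ll(\log t)^{2}\qquad(j=0,1).
\]
Moreover, on $I_{1}$ we may use $F\ll1$ when $|1-v|\leq t^{-1/2}$, and $|F|^{2}\ll\sqrt{t}\,E$ otherwise. Lemma \ref{parseval} and \eqref{eq:E} then give
\[
\sum_{n\in\mathcal{N}}\sqrt{t}\,|J_{1}(n)|^{2}\ll\sqrt{t}\int_{0}^{2}|F(v)|^{2}\,dv\ll\log t.
\]
By Cauchy--Schwarz, \eqref{eq:dual} now yields
\[
\|f|_{\ell}\|_{2}^{2}\ll1+t^{\varepsilon}\sum_{n\in\mathcal{N}}|\lambda_{f}(|n|)|^{2}\Big(\frac{1}{d_{0}(n)}+\frac{1}{\sqrt{t}+d_{1}(n)}\Big).
\]
Here $d_{0}(n)=2\pi R|n|$ and $d_{1}(n)\geq\big|t-2\pi R|n|\big|$. The term $n=1$ absorbs the initial $1$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The weights in Theorem B add up to $O(\log t)$. Inserting $\lambda_{f}(n)\ll n^{\theta+\varepsilon}$ therefore gives $\|f|_{\ell}\|_{2}^{2}\ll t^{2\theta+\varepsilon}$. A closed geodesic is the image of a compact arc of the axis of a hyperbolic element of $\SL_{2}(\mathbb{Z})$. Such an element does not fix $\infty$, so its axis is a semicircle. Thus $\mathcal{C}_{D}$ is the image of finitely many arcs as in Theorem B, which depend only on $D$, and we sum over them.
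\end{proof}

\subsection{An unconditional improvement}
It remains to prove the Corollary. We need the following eighth moment bound, which plays no role in Theorems A and B. Bounds of this kind are known (one is used in \cite{Zenz}, for example), and we include the deduction for completeness.

\begin{lemma}\label{eighth}
For every $\varepsilon>0$ we have $\sum_{n\geq1}|\lambda_{f}(n)|^{8}n^{-1-\varepsilon}\ll t^{\varepsilon}$.
\end{lemma}

\begin{proof}
Put $\sigma=1+\varepsilon$. Since $f$ has level one, $\Pi=\Sym^{4}f$ is a cuspidal automorphic representation of $\GL_{5}$ by \cite{Kim,KimShahidi}. Its analytic conductor is $t^{O(1)}$, so Li's bound \cite[Theorem 2]{Li} gives $L(\sigma,\Pi\times\widetilde{\Pi})\ll_{\varepsilon,\eta}t^{\eta}$ for every $\eta>0$. The logarithm of this $L$-function is a Dirichlet series with nonnegative coefficients, whose coefficient at a prime $p$ is $\lambda_{f}(p^{4})^{2}$.

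Let $\alpha_{p}^{\pm1}$ be the Satake parameters of $f$, where $1\leq|\alpha_{p}|\leq p^{7/64}$ by \cite[Appendix 2]{Kim}. Either $|\alpha_{p}|=1$, or $\alpha_{p}$ is real and $\lambda_{f}(p^{4})\geq\alpha_{p}^{4}$. In both cases $|\alpha_{p}|^{8}\leq1+\lambda_{f}(p^{4})^{2}$. Since $|\lambda_{f}(p^{k})|\leq(k+1)|\alpha_{p}|^{k}$ and $|\alpha_{p}|^{8}p^{-\sigma}\leq2^{-1/8}$, there is an absolute constant $A$ such that
\[
\sum_{n\geq1}\frac{|\lambda_{f}(n)|^{8}}{n^{\sigma}}\leq\prod_{p}\Big(1+A\,\frac{1+\lambda_{f}(p^{4})^{2}}{p^{\sigma}}\Big)\leq\big(\zeta(\sigma)L(\sigma,\Pi\times\widetilde{\Pi})\big)^{A}.
\]
Now take $\eta=\varepsilon/A$.
\end{proof}

\begin{proof}[Proof of the Corollary]
A vertical segment is carried into a semicircle by $z\mapsto-1/(z+k)$ for a suitable integer $k$, so we may assume that Theorem B applies to $\ell$. The exponent $\theta$ was obtained above. Since $|\lambda_{f}(n)|^{2}\leq1+|\lambda_{f}(n)|^{8}$, Lemma \ref{eighth} gives $\sum_{n\leq Ct}|\lambda_{f}(n)|^{2}/n\ll t^{\varepsilon}$. By H\"older's inequality and the same lemma,
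\[
\sum_{n\leq Ct}\frac{|\lambda_{f}(n)|^{2}}{\sqrt{t}+|t-\xi_{n}|}\leq\Big(\sum_{n\leq Ct}|\lambda_{f}(n)|^{8}\Big)^{\frac14}\Big(\sum_{n\geq1}\big(\sqrt{t}+|t-\xi_{n}|\big)^{-\frac43}\Big)^{\frac34}\ll t^{\frac14+\varepsilon}\,t^{-\frac18}.
\]
Hence $\|f|_{\ell}\|_{2}^{2}\ll t^{1/8+\varepsilon}$.
\end{proof}

\end{document}
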